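\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Dimensions of affine multiplicative subshifts of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the Minkowski and Hausdorff dimensions of sets of sequences constrained along any finite number of affine forms, under an extension property, and we extend the row sum criterion for their equality. The extension property is automatic for two forms with different slopes. For three or more forms the Minkowski dimension need not exist.
\end{abstract}
\maketitle

\section{Introduction}

The multifractal analysis of multiple ergodic averages leads to sets of sequences that are not shift invariant, and whose Hausdorff and Minkowski dimensions may differ. The basic example is given by the condition $x_kx_{2k}=0$. Fan, Liao and Ma \cite{FLM} found its Minkowski dimension, and Kenyon, Peres and Solomyak \cite{KPS} found both dimensions for all conditions $A(x_k,x_{qk})=1$ with a primitive matrix $A$. Conditions on several multiples of $k$ were treated in \cite{PSSS,BHLin}. Ban, Hu, Lai and Liao then passed from multiples to affine forms. Write $\Sigma_m=\{0,\dots,m-1\}$, where $m\ge2$.

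\begin{theorem}[Ban et al.\ \cite{BHLL}]\label{thm:old}
Let $1\le p<q$ and $1\le p+a<q+b$. Let $A$ be an irreducible binary matrix, assumed primitive if $p$ divides both $q$ and $b-a$. Then the Minkowski and Hausdorff dimensions of
\[
\left\{x\in\Sigma_m^{\N}:A(x_{pk+a},x_{qk+b})=1\text{ for all }k\ge1\right\}
\]
are given by explicit formulas. They are equal if and only if the row sums of $A$ are equal.
\end{theorem}

Ban, Hu and Lai \cite{Beatty} extended this to two Beatty sequences. Much less is known for three or more forms. In \cite[Section 4]{BHLL} further positions are allowed only if they grow like $k^s$ with $s>1$, and then they do not affect the dimensions. Recently Ban, Lai and Wu \cite{BLW} expressed the Hausdorff dimension as a limit for the triple $(k,k+1,2k)$, assuming a replacement property for one symbol.

This paper treats arbitrary affine forms. Let $\ell\ge2$ and $L_i(k)=p_ik+a_i$ for $1\le i\le\ell$, with \emph{slopes} $p_i\in\N$ and \emph{offsets} $a_i\in\Z$ such that $L_i(1)\ge1$. For an array $A:\Sigma_m^\ell\to\{0,1\}$, put
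\[
X=\left\{x\in\Sigma_m^{\N}:A\left(x_{L_1(k)},\dots,x_{L_\ell(k)}\right)=1\text{ for all }k\ge1\right\}.
\]
We always assume $X\neq\emptyset$. The metric is the usual one, in which cylinders of length $N$ in $\Sigma_m^\N$ have diameter $m^{-N}$, and all logarithms are in base $m$. The \emph{row sums} of $A$ are $c(u)=\sum_{v}A(u,v)$, $u\in\Sigma_m^{\ell-1}$.

The formulas use the following finite model. Let $P=\operatorname{lcm}(p_1,\dots,p_\ell)$ and $r\ge1$. Let $g_1<\dots<g_s$ be the numbers $Pd$ with $d\mid P^r$, and put
\[
V_r=\{(g_j,n):1\le j\le s,\ 1\le n\le rg_j\},\qquad w_j=\frac1{g_j}-\frac1{g_{j+1}},
\]
where $1/g_{s+1}=0$. The points $(g_j,n)$ form the $j$th \emph{level}. Let $\Omega_r$ be the set of $y\in\Sigma_m^{V_r}$ such that
\begin{equation}\label{model}
A\left(y_{(p_1h,\,p_1k+a_1)},\dots,y_{(p_\ell h,\,p_\ell k+a_\ell)}\right)=1
\end{equation}
for all $h\in\N$ and $k\in\Z$ for which these $\ell$ points lie in $V_r$. Let $\Omega_r^j$ be the set of restrictions of $\Omega_r$ to the first $j$ levels, with $\Omega_r^0=\{\varnothing\}$. Put $Z(u)=1$ for $u\in\Omega_r^s$, and recursively
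\[
Z(u)=\Bigg(\sum_{v\in\Omega_r^j,\ v\text{ extends }u}Z(v)^{g_j}\Bigg)^{1/g_j}\qquad(u\in\Omega_r^{j-1}).
\]
Finally, define
\begin{equation}\label{defd}
d_r^M=\frac1{rs}\sum_{j=1}^sw_j\log|\Omega_r^j|,\qquad d_r^H=\frac1{rs}\log Z(\varnothing).
\end{equation}

We call the elements of $\N$ \emph{sites}, and the tuples $(L_1(k),\dots,L_\ell(k))$ \emph{constraints}. Two sites are \emph{neighbors} if they lie in a common constraint, and $F^R$ denotes the set of sites within graph distance $R$ of $F$. A pattern on a set of sites is \emph{admissible} if it satisfies all constraints contained in that set. We say that $X$ has the \emph{extension property} if for every $\varepsilon>0$ there are $R\ge1$ and a set $E\subseteq\N$ of upper density at most $\varepsilon$ such that
\begin{equation}\label{EP}
\begin{gathered}
\text{for every $F\subseteq\N\setminus E$ and every admissible pattern $y$ on $F^R$,}\\
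\text{some $x\in X$ agrees with $y$ on $F$.}
\end{gathered}
\end{equation}
This is a density version of the finite extension property of \cite{BMP}.

\begin{theorem}[Minkowski dimension]\label{thm:M}
For all forms, all $A$ and all $r$, we have $\overline{\dim}_MX\le d_r^M$. If $X$ has the extension property, then $\dim_MX$ exists and
\[
\dim_MX=\lim_{r\to\infty}d_r^M=\inf_rd_r^M.
\]
\end{theorem}

\begin{theorem}[Hausdorff dimension]\label{thm:H}
\leavevmode
\begin{enumerate}
\item For all forms, all $A$ and all $r$, we have $\dim_HX\le d_r^H$. If $X$ has the extension property, then
\[
\dim_HX=\lim_{r\to\infty}d_r^H=\inf_rd_r^H.
\]
\item Let $p_1<\dots<p_\ell$, and suppose that some integer $k$ solves none of the congruences
\begin{equation}\label{cover}
p_ik+a_i\equiv a_\ell\pmod{p_\ell},\qquad1\le i<\ell.
\end{equation}
If $A$ has no zero row, then $\dim_HX=\overline{\dim}_MX$ if and only if the row sums of $A$ are equal.
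\item If $p_1<\dots<p_\ell$ and the congruences \eqref{cover} cover $\Z$, then the criterion in (2) fails for some $A$ with no zero row.
\end{enumerate}
\end{theorem}

Part (2) does not require the extension property. Its arithmetic hypothesis always holds for $\ell\le3$, since the solutions of the $i$th congruence have density at most $\gcd(p_i,p_\ell)/p_\ell\le1/2$, and the last inequality is strict unless $2p_i=p_\ell$.

A symbol is \emph{safe} if replacing any entry of an allowed tuple by it gives an allowed tuple.

\begin{theorem}[Extension property]\label{thm:E}
The set $X$ has the extension property in each of the following cases.
\begin{enumerate}
\item $\ell=2$, $p_1\ne p_2$, and $A$ is arbitrary.
\item The forms are arbitrary and $A$ has a safe symbol.
\item The offsets are arbitrary, $A$ has no zero row, $p_i<p_\ell$ for all $i<\ell$, and
\begin{equation}\label{chi}
\chi(p_1)+\dots+\chi(p_{\ell-1})<\chi(p_\ell)
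\end{equation}
for some completely multiplicative $\chi$ with $1\le\chi(q)\le q$ for all primes $q$.
\item All offsets are zero and $A$ is arbitrary.
\item The forms are $(k,k+1,2k)$ and $A$ has the replacement property of \cite{BLW}: for some symbol $*$, if $(u,v,w)$ is allowed, then so are $(u,*,w)$, $(u,v,*)$ and $(*,v,*)$.
\end{enumerate}
\end{theorem}

Cases (1), (4) and (5) contain the finite type systems of \cite{KPS,BHLL}, of \cite{PSSS} and of \cite{BLW}, respectively. Condition \eqref{chi} holds if $p_1+\dots+p_{\ell-1}<p_\ell$. It also holds if the largest divisor of $p_\ell$ coprime to $p_1\cdots p_{\ell-1}$ is at least $\ell$: take $\chi(q)=1$ for the primes dividing $p_1\cdots p_{\ell-1}$ and $\chi(q)=q$ for the others. Thus it holds for distinct slopes when the largest is coprime to the rest, and for a set of slope vectors of density one for each $\ell$. Since $\gcd(p_i,p_\ell)/p_\ell\le\chi(p_i)/\chi(p_\ell)$, it also implies that \eqref{cover} does not cover $\Z$. For distinct slopes satisfying \eqref{chi}, therefore, all parts of Theorem \ref{thm:old} have an analogue. For example, the conditions $x_kx_{2k}x_{3k+1}=0$ (with $m=2$) and $x_{3k+1}\notin\{x_k,x_{2k}\}$ (with $m\ge3$) each define a set whose Minkowski dimension exists and exceeds its Hausdorff dimension.

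One would like to have the formulas with no hypothesis at all. This is impossible.

\begin{theorem}[Nonexistence]\label{thm:N}
\leavevmode
\begin{enumerate}
\item Let $\ell\ge3$ and let $p_1,\dots,p_\ell$ be any slopes, not all equal. There are offsets, an alphabet and an array $A$ for which $X\neq\emptyset$,
\[
\underline{\dim}_MX<\overline{\dim}_MX\qquad\text{and}\qquad\dim_HX<\inf_rd_r^H.
\]
\item For the forms $(8k+108,\,9k,\,12k+108)$, the same holds for an array with no zero row.
\end{enumerate}
\end{theorem}

So, for given slopes that are not all equal, the formulas hold for all offsets and all arrays if and only if $\ell=2$. Moreover, neither the assumption on the rows nor \eqref{chi} can be deleted from Theorem \ref{thm:E}(3). We do not determine which slopes violating \eqref{chi} still satisfy the conclusion of that case.

Our formulas are limits of finite expressions rather than closed forms. The proofs bound the error in both of them by
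\begin{equation}\label{error}
\varepsilon+C\ell^{2R}/r,
\end{equation}
where $C$ depends only on the forms. This gives the rate $O(1/r)$ in case (2) of Theorem \ref{thm:E}, and $O(r^{-\kappa})$ for some $\kappa>0$ in cases (1) and (3).

Two features separate the general problem from that of two forms.

\textbf{1}. The sites no longer split into independent chains, and all of $\N$ may be connected. We use instead a family of overlapping copies of $V_r$ that covers every large site equally often. Shearer's inequality \cite{CGFS} then gives upper bounds, much as in the infimum rule for amenable groups \cite{DFR}.

\textbf{2}. A lower bound for $\dim_HX$ must hold at all scales at once, so the constraints cannot be cut at a sparse sequence of scales. We turn the overlapping copies into a random partition, using Broder's min-wise selection \cite{Broder}, and apply Shearer's inequality a second time. The optimization defining $Z$ is a finite version of the one in \cite{KPS,PSSS}.

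Theorems \ref{thm:M}--\ref{thm:N} are proved in Sections \ref{sec2}--\ref{sec5}. Section \ref{sec6} extends the dimension formulas to any number of Beatty sequences.

\section{Proof of Theorem \ref{thm:M}}\label{sec2}

Let $X_N$ be the set of prefixes of length $N$ of points of $X$. The upper and lower Minkowski dimensions are the upper and lower limits of $\frac1N\log|X_N|$. We write $H^\mu(S)$ for the entropy under $\mu$ of the coordinates in a finite set $S$. The letter $C$ denotes constants depending only on the forms, while the constants in $O(\cdot)$ may depend on all fixed data, including $r$ and $R$.

Fix $r$, and define the \emph{tiles}
\[
Q_t=\bigcup_{j=1}^s\{g_jt+1,\dots,g_j(t+r)\}.
\]
Let $Q_t^j$ be the union of the first $j$ of these intervals. We use only tiles with $t\ge t_0$, for a large $t_0$, and we put $S_n=\{t\ge t_0:n\in Q_t\}$.

\begin{lemma}\label{lem:tile}
For suitable $t_0$ and $n_0$ the following hold.
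\begin{enumerate}
\item The map $(g,n)\mapsto gt+n$ identifies $V_r$ with $Q_t$, and $\Omega_r$ with the set of admissible patterns on $Q_t$.
\item If $n\ge n_0$, then $|S_n|=rs$.
\item If $n,n'\ge n_0$ are neighbors, then $|S_n\cap S_{n'}|\ge(1-C/r)rs$.
\item Given $N$ and $1\le j\le s$, we have $Q_t\cap[1,N]=Q_t^j$ for $w_jN+O(1)$ values of $t$. Apart from the tiles so counted, only $O(1)$ tiles meet $[1,N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $t$ the intervals forming $Q_t$ are disjoint and occur in increasing order. Suppose that $L_i(k)=g^{(i)}t+n_i$ with $(g^{(i)},n_i)\in V_r$ for all $i$. Then $tg^{(i)}/p_i=k+O(1)$, so for large $t$ all the ratios $g^{(i)}/p_i$ have the same value $h$. This is an integer because $P\mid g^{(i)}$. Writing $k=ht+k'$ gives $n_i=p_ik'+a_i$, which is a tuple as in \eqref{model}. Conversely, such a tuple gives the constraint with index $ht+k'\ge1$. This proves (1).

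We have $gt<n\le g(t+r)$ exactly when $t\in[n/g-r,n/g)$. For large $n$, the set $S_n$ is therefore a disjoint union of $s$ blocks of $r$ integers, which proves (2).

Let $n=L_i(k)$, $n'=L_{i'}(k)$ and $\lambda=p_{i'}/p_i$, so that $|n'-\lambda n|\le C$. Let $q^e$ be the exact power of a prime $q$ in $P$. Multiplication by $\lambda$ changes the exponent of $q$ by at most $e$, and in the set $G=\{g_1,\dots,g_s\}$ this exponent is uniformly distributed over $re+1$ consecutive values. Hence $\lambda g\in G$ for all but $Cs/r$ elements $g\in G$. For such $g$ we have $|n'/(\lambda g)-n/g|\le C$, so the corresponding blocks of $S_n$ and $S_{n'}$ share at least $r-C$ elements. This proves (3).

Finally, $Q_t\cap[1,N]=Q_t^j$ if $N/g_{j+1}<t\le N/g_j-r$, and $Q_t\cap[1,N]=\emptyset$ if $t\ge N/g_1$. This proves (4).
\end{proof}

\begin{lemma}[Shearer's inequality]\label{lem:Sh}
If $S'$ is a random subset of a finite set $S\subseteq\N$ that contains each element with probability at least $\beta$, then $\E H^\mu(S')\ge\beta H^\mu(S)$.
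\end{lemma}

\begin{proof}
Let $h_n$ be the conditional entropy of the coordinate $n$ given the coordinates in $S\cap[1,n)$. The chain rule gives $H^\mu(S)=\sum_{n\in S}h_n$ and $H^\mu(S')\ge\sum_{n\in S'}h_n$. Take expectations.
\end{proof}

Choosing uniformly among the tiles that meet $[n_0,N]$, we obtain from Lemmas \ref{lem:tile}(2) and \ref{lem:Sh} that every probability measure $\mu$ on $X$ satisfies
\begin{equation}\label{upper}
rs\,H^\mu([1,N])\le\sum_tH^\mu(Q_t\cap[1,N])+O(1).
\end{equation}

For the lower bounds, let $\varepsilon,R,E$ be as in \eqref{EP}. Give the tiles independent labels $U_t$, uniform on $[0,1]$. For $n\ge n_0$, let $\phi(n)$ be the element of $S_n$ with the smallest label. The sets $Q_t'=\phi^{-1}(t)\subseteq Q_t$ partition the sites $n\ge n_0$. Call $n$ \emph{good} if $\phi$ is defined and constant on $\{n\}^{R+1}$, and \emph{bad} otherwise. Let $F$ be the set of good sites outside $E$. Let $\pi_F$ be the map that replaces all coordinates outside $F$ by $0$.

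Let $(\mu_t)$ be probability measures on $\Omega_r$, not depending on the labels, and regard $\mu_t$ as a measure on the admissible patterns on $Q_t$. Given the labels, choose independent patterns $y^t$ with laws $\mu_t$. Put $z_n=y_n^{\phi(n)}$ for $n\in F$ and $z_n=0$ for $n\notin F$, and let $\nu$ be the law of $z$. Define
\[
\xi_N=\sum_tH^{\mu_t}(Q_t'\cap[1,N])-\#\{n\le N:n\text{ is bad}\}.
\]

\begin{lemma}\label{lem:glue}
The measure $\nu$ is carried by $\pi_F(X)$, and
\begin{equation}\label{nu}
H^\nu([1,N])\ge\xi_N-|E\cap[1,N]|.
\end{equation}
Moreover, with $\delta=C\ell^{2R}/r$ and the expectation taken over the labels,
\begin{equation}\label{mean}
\E\,\xi_N\ge\frac1{rs}\sum_tH^{\mu_t}(Q_t\cap[1,N])-\delta N-O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $y_n=y_n^{\phi(n)}$ on $F^R$. A constraint contained in $F^R$ lies in $\{n\}^{R+1}$ for some good $n$, hence in a single set $Q_t'$. So $y$ is admissible, and \eqref{EP} gives $z\in\pi_F(X)$. By independence,
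\[
H^\nu([1,N])=\sum_tH^{\mu_t}(Q_t'\cap F\cap[1,N]).
\]
Deleting a site lowers an entropy by at most $1$, and \eqref{nu} follows.

For neighbors $n,n'\ge n_0$, we have $\phi(n)=\phi(n')$ exactly when the smallest label on $S_n\cup S_{n'}$ is attained on $S_n\cap S_{n'}$. By Lemma \ref{lem:tile}(3), this fails with probability at most $C/r$. Each site has at most $\ell(\ell-1)$ neighbors, so $\{n\}^{R+1}$ is a connected set of at most $\ell^{2R+2}$ sites. A union bound over a spanning tree shows that every large $n$ is bad with probability at most $\delta$. Next, if $t$ is large, each site of $Q_t$ lies in $Q_t'$ with probability exactly $1/(rs)$. Lemma \ref{lem:Sh} gives
\[
\E H^{\mu_t}(Q_t'\cap[1,N])\ge\frac1{rs}H^{\mu_t}(Q_t\cap[1,N]),
\]
and summing over $t$ proves \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Apply \eqref{upper} to a measure on $X$ that is uniform on $X_N$. Since $H^\mu(Q_t^j)\le\log|\Omega_r^j|$, Lemma \ref{lem:tile}(4) gives $\log|X_N|\le Nd_r^M+O(1)$. This is the upper bound.

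Now assume the extension property and fix $N$. When $Q_t\cap[1,N]=Q_t^j$, choose $\mu_t$ with uniform marginal on $\Omega_r^j$, and choose the other $\mu_t$ arbitrarily. By \eqref{mean} and Lemma \ref{lem:tile}(4), $\E\,\xi_N\ge N(d_r^M-\delta)-O(1)$. The set $\pi_F(X)$ has at most $|X_N|$ prefixes of length $N$, so \eqref{nu} gives $\log|X_N|\ge\xi_N-|E\cap[1,N]|$ for every choice of the labels. Hence
\[
d_r^M-\varepsilon-C\ell^{2R}/r\le\underline{\dim}_MX\le\overline{\dim}_MX\le d_r^M.
\]
Let $r\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:H}}\label{sec3}

We use two standard facts; see \cite[Lemma 3.2]{PSSS} and \cite[Chapter 8]{Mattila}.

\begin{lemma}[Billingsley and Frostman]\label{lem:BF}
Let $Y\subseteq\Sigma_m^\N$ be compact and nonempty.
\begin{enumerate}
\item If $\nu$ is a probability measure on $Y$ and $\liminf_N-\frac1N\log\nu([z_1\cdots z_N])\ge\sigma$ for $\nu$-a.e.\ $z$, then $\dim_HY\ge\sigma$.
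\item If $\sigma<\dim_HY$, some probability measure $\mu$ on $Y$ gives mass $O(m^{-\sigma N})$ to each cylinder of length $N$. In particular, $H^\mu([1,N])\ge\sigma N-O(1)$.
\end{enumerate}
\end{lemma}

Let $V_r^j$ be the union of the first $j$ levels of $V_r$.

\begin{lemma}\label{lem:var}
We have $rs\,d_r^H=\max_\mu\sum_{j=1}^sw_jH^\mu(V_r^j)$, where $\mu$ runs over the probability measures on $\Omega_r$.
\end{lemma}

\begin{proof}
The sum equals $\sum_jg_j^{-1}\big(H^\mu(V_r^j)-H^\mu(V_r^{j-1})\big)$. For a probability vector $(b_v)$ and positive numbers $g,Z_v$, Jensen's inequality gives
\begin{equation}\label{gibbs}
\sum_vb_v\Big(-\frac1g\log b_v+\log Z_v\Big)\le\frac1g\log\sum_vZ_v^g,
\end{equation}
with equality when $b_v$ is proportional to $Z_v^g$. Apply this to the conditional law of level $j$ given the earlier levels, for $j=s,s-1,\dots,1$. The sum is at most $\log Z(\varnothing)$, with equality when $v\in\Omega_r^j$ follows its restriction $u\in\Omega_r^{j-1}$ with probability $(Z(v)/Z(u))^{g_j}$.
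\end{proof}

\begin{proposition}[Lower bound]\label{prop:low}
If $\varepsilon,R,E$ are as in \eqref{EP}, then
\[
\dim_HX\ge d_r^H-\varepsilon-C\ell^{2R}/r.
\]
\end{proposition}

\begin{proof}
Let every $\mu_t$ be a maximizing measure $\mu$ from Lemma \ref{lem:var}. By \eqref{mean} and Lemma \ref{lem:tile}(4), $\E\,\xi_N\ge N(d_r^H-\delta)-O(1)$.

The variable $\xi_N$ depends on $O(N)$ labels. Changing $U_t$ changes $\phi$ only on $Q_t$, so it changes $\xi_N$ by $O(1)$. By the bounded differences inequality \cite{McD}, for each $\eta>0$ the probability that $|\xi_N-\E\,\xi_N|>\eta N$ is exponentially small in $N$. By the Borel--Cantelli lemma we may fix labels for which $\liminf\xi_N/N\ge d_r^H-\delta$. Then \eqref{nu} gives
\[
\liminf_{N\to\infty}\frac1NH^\nu([1,N])\ge d_r^H-\delta-\varepsilon.
\]

With the labels fixed, $-\log\nu([z_1\cdots z_N])$ is a sum of $O(N)$ independent terms, one for each tile meeting $[1,N]$. Each term is minus the logarithm of a positive marginal probability of $\mu$, so the terms are uniformly bounded. The mean of the sum is $H^\nu([1,N])$. The same concentration argument shows that
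\[
-\log\nu([z_1\cdots z_N])=H^\nu([1,N])+o(N)\quad\text{for $\nu$-a.e.\ $z$}.
\]
Lemma \ref{lem:BF}(1) gives $\dim_H\pi_F(X)\ge d_r^H-\delta-\varepsilon$. Since $\pi_F$ is $1$-Lipschitz, the same bound holds for $X$.
\end{proof}

The following terms apply whenever $p_i<p_\ell$ for all $i<\ell$. Fix $N_0$ such that, in every constraint containing a site greater than $N_0$, the last entry is strictly larger than the others. If $n=L_\ell(k)>N_0$, the \emph{parents} of $n$ are $L_1(k),\dots,L_{\ell-1}(k)$. No other site has parents. Children, ancestors and descendants are defined accordingly. If $A$ has no zero row and $N\ge N_0$, every admissible word of length $N$ can be continued. Thus $X_N$ is the set of all admissible words. The number of choices for the symbol at a site $n>N_0$ is $m$ if $n$ has no parents, and is $c(u)$ if its parents carry $u$.

\begin{proof}[Proof of Theorem \ref{thm:H}]
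\textbf{(1)} Let $\sigma<\dim_HX$ and take $\mu$ from Lemma \ref{lem:BF}(2). For $g_jt\le N<g_{j+1}t$ we have $Q_t\cap[1,N]=Q_t^j$, with $O(1)$ exceptional values of $N$. Therefore, by Lemmas \ref{lem:tile}(1) and \ref{lem:var},
\[
\sum_{N\ge1}\frac{H^\mu(Q_t\cap[1,N])}{N(N+1)}=\frac1t\sum_{j=1}^sw_jH^\mu(Q_t^j)+O(t^{-2})\le\frac{rs\,d_r^H}t+O(t^{-2}).
\]
Divide \eqref{upper} by $N(N+1)$ and sum over $N\le T$. Only tiles with $t\le T$ contribute, so $\sigma\ln T\le d_r^H\ln T+O(1)$. Hence $\dim_HX\le d_r^H$. The remaining assertion follows from Proposition \ref{prop:low}.

\textbf{(2)} Suppose first that all row sums equal $c$. For $N\ge N_0$, all words of $X_N$ have the same number of continuations, so one measure on $X$ is uniform on every such $X_N$. By Lemma \ref{lem:BF}(1), both dimensions equal $1-(1-\log c)/p_\ell$.

Suppose now that $c(u)$ is not constant. Fix $1<\rho<\min_ip_{i+1}/p_i$, let $N$ be large, and put
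\[
N'=\lfloor\rho N\rfloor,\qquad W=\{k:N<L_\ell(k)\le N'\}.
\]
For $k\in W$, the parents of $L_\ell(k)$ lie in $(N_0,N]$. So a word $w\in X_N$ has
\begin{equation}\label{f}
f(w)=m^{N'-N-|W|}\prod_{k\in W}c\left(w_{L_1(k)},\dots,w_{L_{\ell-1}(k)}\right)
\end{equation}
extensions in $X_{N'}$. We claim that, for some $\kappa>0$ independent of $N$,
\begin{equation}\label{claim}
\E\sqrt f\le m^{-\kappa N}\sqrt{\E f},
\end{equation}
where $\E$ now denotes the uniform average over $X_N$.

(i) By hypothesis, for all $k$ in some residue class modulo $p_\ell$, none of the sites $L_1(k),\dots,L_{\ell-1}(k)$ has parents. For such $k\in W$, let $D_k$ consist of these sites and all their descendants in $[1,N]$. These sites are of order $N$, and each child of such a site is at least $\rho$ times as large. So $D_k$ lies within a bounded graph distance of $L_\ell(k)$. Since degrees are bounded, $|D_k|=O(1)$, and we can choose greedily a set $K$ of these indices, with $|K|/N$ bounded below, such that no constraint meets two of the sets $D_k$, $k\in K$.

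(ii) Condition on the symbols of $w$ outside $\bigcup_{k\in K}D_k$. The restrictions $w|_{D_k}$ are then independent, and each is uniform on a set $Y_k$. A constraint in $[1,N]$ that meets $D_k$ has its last site in $D_k$. Hence the elements of $Y_k$ are obtained by filling $D_k$ in increasing order, with any symbol at a site without parents and any allowed symbol at the other sites. Also, $f$ is a constant times $\prod_{k\in K}f_k(w|_{D_k})$, where $f_k$ collects the factors of \eqref{f} that involve a site of $D_k$. The values of $f_k$ are positive integers of bounded size.

(iii) We show that $f_k$ is not constant on $Y_k$. Let $j$ be the largest index such that $c(u)$ depends on $u_j$. Choose $u,u'$ differing only in the $j$th entry, with $c(u)\neq c(u')$, and put $n=L_j(k)$. There is $y\in Y_k$ with $y_{L_i(k)}=u_i$ for all $i<\ell$. There is also $y'\in Y_k$ with $y_n'=u_j'$ that differs from $y$ only at $n$ and its descendants. The factor of \eqref{f} with index $k'\in W$ depends only on the sites $L_i(k')$ with $i\le j$, and
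\[
L_i(k')\le\rho\frac{p_i}{p_\ell}N+O(1),\qquad n\ge\frac{p_j}{p_\ell}N-O(1).
\]
Every descendant of $n$ is at least $np_\ell/p_{\ell-1}-O(1)$. By the choice of $\rho$, none of these sites $L_i(k')$ is a descendant of $n$, and $L_i(k')<n$ for $i<j$. So only the factor with $k'=k$ changes, and $f_k(y')/f_k(y)=c(u')/c(u)\ne1$.

Only finitely many distributions of $f_k$ can occur. By (iii) and the strict concavity of the square root, there is a fixed $\eta<1$ such that the average of $\sqrt{f_k}$ over $Y_k$ is at most $\eta$ times the square root of the average of $f_k$. Multiplying over $k\in K$, and removing the conditioning by Jensen's inequality, we obtain \eqref{claim}.

Let $\sigma<\dim_HX$ and take $\mu$ from Lemma \ref{lem:BF}(2). We have $H^\mu([1,N'])\le H^\mu([1,N])+\int\log f\,d\mu$ and $|X_{N'}|=|X_N|\,\E f$. Using \eqref{gibbs} and then \eqref{claim},
\begin{align*}
H^\mu([1,N])+H^\mu([1,N'])&\le2\Big(H^\mu([1,N])+\int\log\sqrt f\,d\mu\Big)\\
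&\le2\log\big(|X_N|\,\E\sqrt f\big)\\
&\le\log|X_N|+\log|X_{N'}|-2\kappa N.
\end{align*}
It follows that $\dim_HX\le\overline{\dim}_MX-2\kappa/(1+\rho)$.

\textbf{(3)} Let $m=3$. Allow the tuples whose last entry is $0$, and also the tuple $(2,\dots,2,1)$. The row sums are $1$ and $2$. No site $L_\ell(k)$ carries the symbol $2$. For large $k$, the covering assumption says that some parent of $L_\ell(k)$ is itself of the form $L_\ell(k')$, and so $x_{L_\ell(k)}=0$. All large sites not of this form are unrestricted. Thus both dimensions equal $1-1/p_\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:E}}\label{sec4}

Suppose that $p_i<p_\ell$ for $i<\ell$. Let $E_R$ consist of the sites within distance $R$ of $[1,N_0]$, together with the sites $n$ that start a chain $n=n_0,n_1,\dots,n_{R+1}$ in which each term is a parent of the preceding one. For $\chi(n)=n$, the next estimate is a variant of Erd\H{o}s's bound for orbits of affine maps in \cite{KR}.

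\begin{lemma}\label{lem:anc}
Let $\chi$ be completely multiplicative with $1\le\chi(q)\le q$ for all primes $q$, and put $\theta=\sum_{i<\ell}\chi(p_i)/\chi(p_\ell)$. Then $E_R$ has upper density at most $\theta^R$.
\end{lemma}

\begin{proof}
Only finitely many sites are within distance $R$ of $[1,N_0]$. A chain as above gives $n=L_\ell(k_1)$ and $L_{i_j}(k_j)=L_\ell(k_{j+1})$ for $1\le j\le R$, with $i_j<\ell$. Fix the word $i_1\cdots i_R$, and write $\prod_j(p_{i_j}/p_\ell)=U/V$ in lowest terms. Then $k_{R+1}=(U/V)k_1+b$, where $b$ depends only on the word. So $k_1$ is confined to one residue class modulo $V$. Now
\[
\frac1V\le\frac{\chi(U)}{\chi(V)}=\prod_{j=1}^R\frac{\chi(p_{i_j})}{\chi(p_\ell)},
\]
and we sum over all words.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Fix a point $x^0\in X$.

\textbf{(1)} We may assume $p_1<p_2$. Lemma \ref{lem:anc} applies with $\chi(n)=n$ and $\theta=p_1/p_2$. We verify \eqref{EP} with the set $E_R$ and the radius $R+m$. The connected component of a site outside $E_R$ is a finite or infinite chain $n_0<n_1<\cdots$ of successive children, and the site is one of $n_0,\dots,n_R$. If $F$ meets this chain, then $y$ is defined at all existing $n_i$ with $i\le R+m$. If the chain has no further sites, use $y$ on it. Otherwise two of the symbols at $n_R,\dots,n_{R+m}$ agree, so $y_{n_0}\cdots y_{n_R}$ extends to an infinite $A$-admissible word, which we use. On all other components use $x^0$.

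\textbf{(2)} Take $E=\emptyset$ and $R=1$. Keep $y$ on $F$ and put the safe symbol elsewhere. A constraint that meets $F$ lies in $F^1$, so it remains satisfied. Any other constraint carries only the safe symbol, and this tuple is allowed because $A\neq0$.

\textbf{(3)} Take $E=E_R$, with $\theta^R\le\varepsilon$. Let $\overline F$ consist of $F$ and all its ancestors. Then $\overline F\subseteq F^R$, and $\overline F$ is disjoint from $[1,N_0]$. Put $x=x^0$ on $[1,N_0]$ and treat the sites $n>N_0$ in increasing order. If $n\in\overline F$, put $x_n=y_n$. The constraint ending at $n$, if there is one, lies in $\overline F$ and is satisfied. If $n\notin\overline F$, choose any allowed symbol, which is possible because $A$ has no zero row.

\textbf{(4)} Let $\mathcal S$ be the set of positive integers all of whose prime factors divide $P$. The sets $u\mathcal S$ with $\gcd(u,P)=1$ partition $\N$. Each constraint lies in one of them, and they all carry the same system of constraints. Let $E$ be the set of sites $uv$ with $v\in\mathcal S$ and $v>T$. Its upper density is at most $\sum_{v\in\mathcal S,\,v>T}1/v$, which tends to $0$ as $T\to\infty$. There are finitely many patterns on subsets $F_0$ of $\mathcal S\cap[1,T]$. By compactness, there is $R$ such that any of them that extends admissibly to $F_0^R$ extends admissibly to the components meeting $F_0$. Apply this in each $u\mathcal S$, and use $x^0$ on the remaining components.

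\textbf{(5)} Take $E=2^R\N$, and let $\overline F\subseteq F^{R-1}$ be the set of integers $n/2^i$ with $n\in F$ and $i\ge0$. Keep $y$ on $\overline F$ and put $*$ elsewhere. If $k\notin\overline F$, then $2k\notin\overline F$. So in a constraint meeting $\overline F$, the first entry is replaced only if the third is, and the resulting triple is allowed. The other constraints carry $(*,*,*)$, which is also allowed.
\end{proof}

\section{Proof of Theorem \ref{thm:N}}\label{sec5}

For $1\le i,j\le3$, let $\tau_{ij}$ be the partial map $L_i(k)\mapsto L_j(k)$, $k\ge1$. A word in these letters acts on sites by composition, from right to left, wherever the composition is defined. The next lemma makes the constraints run a finite automaton.

\begin{lemma}\label{lem:aut}
Let $\ell\ge3$, $p_1\ne p_2$ and $L_1(k_*)=L_2(k_*)$ for some $k_*\ge1$. Let $\mathcal L$ be a regular language in the letters $\tau_{ij}$, and suppose that the set
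\[
\mathcal O=\{w(L_3(k_*)):w\in\mathcal L,\ w\text{ is defined at }L_3(k_*)\}
\]
has no natural density. Then some array $A$ satisfies the conclusion of Theorem \ref{thm:N}(1). If $\ell=3$ and $\mathcal L$ uses only $\tau_{13}$ and $\tau_{23}$, then $A$ can be chosen with no zero row.
\end{lemma}

\begin{proof}
Take a finite automaton for $\mathcal L$ that reads letters in the order in which they act and uses only the letters occurring in $\mathcal L$. Let $B$ be its set of states and $b_0$ its initial state. A symbol is a triple $(\gamma,\sigma,z)$ with $\gamma\in\{0,1,2\}$, $\sigma\subseteq B$ and $z\in\{1,\dots,M\}$, where $z=1$ is required if $\sigma$ contains an accepting state. Allow a tuple of symbols $(\gamma_i,\sigma_i,z_i)_{i\le\ell}$ exactly when
\begin{enumerate}
\item[(a)] $b\in\sigma_i$ implies $b'\in\sigma_j$, for each transition from $b$ to $b'$ labeled $\tau_{ij}$, and
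\item[(b)] $\gamma_1=\gamma_2$ implies $b_0\in\sigma_3$.
\end{enumerate}
If $\ell=3$ and only $\tau_{13},\tau_{23}$ occur, then $(0,B,1)$ is allowed as the last entry of every row.

Let $\sigma^*_n$ be the set of states reached from $b_0$ by words that send $L_3(k_*)$ to $n$. Since $L_1(k_*)=L_2(k_*)$, condition (b) forces $b_0$ at the site $L_3(k_*)$. By (a), every point of $X$ then has $\sigma_n\supseteq\sigma_n^*$ for all $n$, and hence $z_n=1$ on $\mathcal O$.

Conversely, the graph with edges $\{L_1(k),L_2(k)\}$, $k\ne k_*$, has no loops and has maximum degree at most two. Fix a proper $3$-coloring $\gamma$ of it. This coloring, the sets $\sigma_n^*$, and any sequence $z$ equal to $1$ on $\mathcal O$ give a point of $X$. With $K=3\cdot2^{|B|}$ and $o_N=|\mathcal O\cap[1,N]|$, we conclude that
\[
M^{N-o_N}\le|X_N|\le K^NM^{N-o_N}.
\]
Let $\underline d<\overline d$ be the lower and upper densities of $\mathcal O$, and choose $M$ with $M^{\overline d-\underline d}>K$. Then
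\[
\underline{\dim}_MX\le(1-\overline d)\log M+\log K<(1-\underline d)\log M\le\overline{\dim}_MX.
\]
In particular, $\dim_HX<\log M$. A tile $Q_t$ with $t$ large does not contain the constraint with index $k_*$. On it, the coloring $\gamma$, the sets $\sigma_n=\emptyset$ and arbitrary $z$ give admissible patterns. Taking the $z_n$ independent and uniform in Lemma \ref{lem:var}, and using $\sum_jw_j(g_1+\dots+g_j)=s$, we get $d_r^H\ge\log M$ for every $r$.
\end{proof}

In both parts below we use that a set has no density if it has positive upper density and misses intervals $(N,(1+\eta)N)$ for a fixed $\eta>0$ and arbitrarily large $N$.

\begin{proof}[Proof of Theorem \ref{thm:N}]
\textbf{(1)} Relabel the slopes so that $p_1<p_2$. Put $a_i=0$ for $i>3$, and
\[
L_1(k)=p_1(k-1)+1,\quad L_2(k)=p_2(k-1)+1,\quad L_3(k)=p_3(k-1)+1+p_1p_2p_3.
\]
Then $k_*=1$. Let $e=p_1^2(p_2-p_1)$ and $T=\tau_{21}\tau_{31}\tau_{12}\tau_{13}$. For an integer $j\ge0$, write $J=(p_2-p_1)j+p_2$. The four letters of $T$ act by
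\[
1+ej\mapsto1+p_1p_3J\mapsto1+p_2p_3J\mapsto1+p_1p_2(J-p_1)\mapsto1+e(j+1),
\]
and each step uses an integer $k\ge1$. Describe any site $n$ by the rational coordinate $j=(n-1)/e$, and put $\rho=p_2/p_1$. Wherever they are defined, $T$ and $\tau_{12}$ act by $j\mapsto j+1$ and $j\mapsto\rho j$. Both are defined at all integers $j\ge0$. Also, $\tau_{31}$ sends $L_3(1)$ to $j=0$.

Choose integers $D\ge D_0:=p_2/(\rho-1)$ and $j_0$ with $j_0+2D<\rho j_0$. A word of $\mathcal L$ first applies $T^j\tau_{31}$ with $j_0\le j\le j_0+D$, and then any number of blocks $T^i\tau_{12}$ with $0\le i<p_2$. A block sends $j$ into $[\rho j,\rho j+p_2]$. Hence the sites reached after $h$ blocks have coordinates in
\[
I_h=[\rho^hj_0,\ \rho^h(j_0+2D)].
\]
Suppose that these coordinates include $n_h$ consecutive integers, where $n_0=D+1$. Applying all blocks to the multiples of $p_1$ among them gives at least $p_2\lfloor n_h/p_1\rfloor\ge\rho n_h-p_2$ consecutive integers. Thus we may take $n_h-D_0\ge\rho^h(n_0-D_0)\ge\rho^h$. So $\mathcal O$ has positive upper density and misses the gaps between the intervals $I_h$. Lemma \ref{lem:aut} applies.

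\textbf{(2)} Here $k_*=108$. The maps $\tau_{13}$ and $\tau_{23}$ send $L_3(k)$ to $L_3(3k/2)$ and $L_3(4k/3+12)$, when these indices are integers. If $6\mid k$, then $\tau_{23}\tau_{13}$ and $\tau_{13}\tau_{23}$ are both defined at $L_3(k)$, and send it to $L_3(2k+12)$ and $L_3(2k+18)$. In the coordinate $j$ given by $k=6(j-2)$, these are the maps $j\mapsto2j$ and $j\mapsto2j+1$, and $k_*$ corresponds to $j=20$. Let $\mathcal L$ consist of all concatenations of these two words. Then
\[
\mathcal O=\left\{72j-36:\ j\in\N,\ 20\cdot2^h\le j<21\cdot2^h\text{ for some }h\ge0\right\}.
\]
This set has no density, and Lemma \ref{lem:aut} gives an array with no zero row.
\end{proof}

\section{Real slopes}\label{sec6}

We now define $X$ using the Beatty sequences $L_i(k)=\lfloor\alpha_ik+\beta_i\rfloor$, where $\alpha_i\ge1$ and $\alpha_i+\beta_i\ge1$. For two sequences and an irreducible or primitive matrix, formulas were obtained in \cite{Beatty}, assuming that certain densities exist.

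The multiplicative group generated by the $\alpha_i$ is free abelian. Choose a basis $\gamma_1,\dots,\gamma_d>1$, and let $g_1<\dots<g_s$ be the products $\gamma_1^{n_1}\cdots\gamma_d^{n_d}$ with $0\le n_i\le r$. Put
\[
Q_t=\N\cap\bigcup_{j=1}^s(g_jt,\ g_j(t+r)].
\]
For large $t$, label the site $\lfloor g_jt\rfloor+n$ of the $j$th interval by $(j,n)$. The \emph{type} of $Q_t$ is its set of labels, together with the tuples of labels that form constraints. For each $r$ there are finitely many types $\omega$. Define $d_r^M(\omega)$ and $d_r^H(\omega)$ by \eqref{defd}, using the admissible patterns on a tile of type $\omega$ in place of $\Omega_r$.

\begin{theorem}\label{thm:B}
For each type $\omega$, the set of $t$ such that $Q_t$ has type $\omega$ has a density $\varrho(\omega)$. Theorem \ref{thm:M} and Theorem \ref{thm:H}(1) hold with
\[
d_r^M=\sum_\omega\varrho(\omega)d_r^M(\omega),\qquad d_r^H=\sum_\omega\varrho(\omega)d_r^H(\omega).
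\]
The extension property holds if $\ell=2$ and $\alpha_1\ne\alpha_2$, if $A$ has a safe symbol, or if $A$ has no zero row and $\alpha_1+\dots+\alpha_{\ell-1}<\alpha_\ell$.
\end{theorem}

\begin{proof}
Write $\{\cdot\}$ for the fractional part. The label $(j,n)$ occurs exactly when $1\le n\le\{g_jt\}+g_jr$. A constraint in $Q_t$ whose first site is in the interval belonging to $g$ has index $\lfloor gt/\alpha_1\rfloor+k'$, with $k'$ bounded. For large $t$, its $i$th site is in the interval belonging to $g'=g\alpha_i/\alpha_1$, and equals
\[
\lfloor g't\rfloor+\big\lfloor\{g't\}+\alpha_i(k'-\{gt/\alpha_1\})+\beta_i\big\rfloor.
\]
So the type is decided by finitely many affine inequalities in finitely many fractional parts $\{\gamma t\}$. By Weyl's theorem, the vector $(\gamma t\bmod1)_\gamma$ is equidistributed in a closed subgroup of a torus, which is a finite union of cosets of a subtorus. On each coset, remove the closed null set where some nonconstant coordinate vanishes. On each of the finitely many remaining pieces the fractional parts are affine, so each inequality is either constant or defines a set with null boundary. Hence the densities $\varrho(\omega)$ exist.

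Lemma \ref{lem:tile}(2) keeps its proof. So does part (3), since neighbors satisfy $n'=\lambda n+O(1)$, where multiplication by $\lambda$ changes each exponent $n_i$ by a bounded amount, and since all $g_j\ge1$. Each $L_i$ is injective, so the degree bound is unchanged. In part (4), the number of tiles of type $\omega$ with $Q_t\cap[1,N]=Q_t^j$ is $\varrho(\omega)w_jN+o(N)$. By partial summation, the sum of $1/t$ over the tiles of type $\omega$ with $t\le T$ is $\varrho(\omega)\ln T+o(\ln T)$. The proofs of Theorem \ref{thm:M}, Proposition \ref{prop:low} and Theorem \ref{thm:H}(1) now apply, with $\mu_t$ chosen according to the type of $Q_t$. Their $O(1)$ errors become $o(N)$ or $o(\ln T)$.

Finally, in the proof of Lemma \ref{lem:anc}, for a fixed word the index $k_{R+1}$ determines $k_1$, and $k_{R+1}\le k_1\prod_j(\alpha_{i_j}/\alpha_\ell)+O(1)$. So that lemma holds with $\theta=\sum_{i<\ell}\alpha_i/\alpha_\ell$. The proofs of cases (1)--(3) of Theorem \ref{thm:E} are then unchanged.
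\end{proof}

\end{document}
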